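# Sharp area bounds for convex projective surfaces in Fock–Goncharov coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adeboye and Cooper proved that a convex projective surface of genus $g$ has p-area at least $\pi^2(g-1)/2+\|\tau\|^2/8$, where $\tau$ is the vector of triangle invariants. We double the constant term, show that $1/8$ is optimal, and find the optimal next term for large $\tau$. For the Holmes–Thompson area we prove the bound $4\pi(g-1)+\frac{3}{8\pi}\|\tau\|^2$. Both of its constants are optimal, and equality characterizes hyperbolic surfaces. The proofs rest on an exact formula for the area of an ideal triangle in an arbitrary convex domain.

## 1. Introduction

Let $F=\Omega/\Gamma$ be a closed orientable convex projective surface of genus $g\ge2$. Then $\Omega$ is strictly convex with $C^1$ boundary (Kuiper, Benzécri; see [G]). We normalize the Hilbert metric to have curvature $-1$ when $\Omega$ is an ellipse.

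A norm on $\mathbb R^2$ with unit ball $\mathbb B$ defines the *p-area*, *Holmes–Thompson* and *Busemann* densities
$$\frac1{\max_{v,w\in\mathbb B}|\det(v,w)|},\qquad \frac{|\mathbb B^\circ|}{\pi},\qquad \frac{\pi}{|\mathbb B|}.$$
We write $\operatorname{area}_p$, $\operatorname{area}_{HT}$, $\operatorname{area}_{Bus}$ for the resulting areas. The Blaschke–Santaló inequality gives $\operatorname{area}_{Bus}\ge\operatorname{area}_{HT}$.

An *ideal triangulation* of $F$ is a maximal geodesic lamination with finitely many leaves, as in [BD]. It has $n=4g-4$ triangles. Their invariants $\tau_i$ are the logarithms of the Fock–Goncharov triple ratios. Put $\|\tau\|^2=\sum\tau_i^2$ and $\|\tau\|_1=\sum|\tau_i|$.

### Previous results

Adeboye and Cooper [AC] proved
$$\operatorname{area}_p(F)\ge \frac{\pi^2}{2}(g-1)+\frac18\|\tau\|^2. \tag{1}$$
In 2026, Flamm and Martone [FM] obtained
$$\operatorname{area}_{HT}(F)\ge \frac{3\pi}{2}(g-1)+\frac3{8\pi}\|\tau\|^2. \tag{2}$$
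They noted that (2) gives only $3/8$ of the area of a hyperbolic surface, and asked for an improvement that also uses the double ratios. These are the best bounds in terms of $\tau$ that I know for these two areas. Both come from replacing $\Omega$ by a circumscribed triangle, as Colbois, Vernicos and Verovic [CVV] had done for the Busemann area.

Tholozan [Th] showed that the Hilbert length spectrum dominates a hyperbolic one. With the geodesic-current argument of Croke and Dairbekov [CD], this offers another route to the constant terms in Theorem A below, but without any term in $\tau$.

### New results

Put $\Lambda(\tau)=\sum_i\log\cosh(\tau_i/2)\ge0$.

**Theorem A.** *For every $F$ and every ideal triangulation,*
$$\operatorname{area}_p(F)\ \ge\ \pi^2(g-1)+\frac18\|\tau\|^2+\frac18\Lambda(\tau), \tag{3}$$
$$\operatorname{area}_{HT}(F)\ \ge\ 4\pi(g-1)+\frac3{8\pi}\|\tau\|^2+\frac1{2\pi}\Lambda(\tau). \tag{4}$$
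*Equality holds in (4) if and only if $F$ is hyperbolic.*

In particular, (4) and its equality case also hold for the Busemann area. Proposition 5 adds to both bounds a term depending on the double ratios.

**Theorem B.** *For every $F$ and every ideal triangulation,*
$$\frac\pi3\operatorname{area}_{HT}(F)\ \ge\ \operatorname{area}_p(F)\ \ge\ \frac18\sum_i\big(|\tau_i|+\log8\big)^2-\sqrt{n\|\tau\|_1}. \tag{5}$$
*There is an absolute constant $C$ such that, for every $g\ge2$ and $s\ge3$, some ideally triangulated surface $F$ of genus $g$ has all $|\tau_i|\in[s-1,s+1]$ and*
$$\frac\pi3\operatorname{area}_{HT}(F)\ \le\ \frac18\sum_i\big(|\tau_i|+\log8\big)^2+C\sqrt{n\|\tau\|_1}. \tag{6}$$

So in every genus the coefficients of $\|\tau\|^2$ in (3) and (4) are optimal, as is the linear term in (5). I do not determine the optimal coefficient of $g-1$ for the p-area. It lies in $[\pi^2,4\pi]$.

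Adeboye and Cooper asked whether the area stays within a uniform distance of the best bound (1) over all triangulations. It does not, even in fixed genus. By (3), a bound on the difference between the two sides of (1) bounds $\tau$, and hence the area. By Theorem B the area is unbounded.

### The area of one triangle

Let $\Omega$ now be any properly convex domain, with cone $\mathcal C\subset\mathbb R^3$. Its dual $\Omega^*$ is the projectivized set of linear forms positive on $\overline{\mathcal C}\setminus\{0\}$.

Take $p_1,p_2,p_3\in\partial\mathcal C$ and linear forms $\ell_i$, positive on $\mathcal C$, with $\ell_i(p_i)=0$ and $\ell_i(p_j)>0$ for $j\ne i$. They define open triangles $T\subset\Omega\subset\Delta$, where $T$ is spanned by the $p_i$ and $\Delta=\{\ell_1,\ell_2,\ell_3>0\}$. The triple ratio is
$$t=e^\tau=\frac{\ell_1(p_2)\ell_2(p_3)\ell_3(p_1)}{\ell_2(p_1)\ell_3(p_2)\ell_1(p_3)}.$$
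Exchanging the $p_i$ with the $\ell_i$ gives triangles $T'\subset\Omega^*\subset\Delta'$ with triple ratio $1/t$.

For a triangle $D$ whose sides are defined by linear forms $f_i$, put
$$\omega_D=\big|\,d\log|f_2/f_1|\wedge d\log|f_3/f_1|\,\big|.$$
We use this measure both inside and outside $D$. Define
$$B=\frac{\pi^2+\tau^2}2,\qquad R=\omega_T(\Delta\setminus\Omega),\qquad S=\omega_\Delta(\Omega\setminus T),\qquad S'=\omega_{\Delta'}(\Omega^*\setminus T').$$
The computation in [AC, §3] states that $\omega_\Delta(T)=B$. Hence also $\omega_{\Delta'}(T')=B$.

**Theorem C.** *The Holmes–Thompson area of $T$ in $\Omega$ equals $(3B+2R+S')/4\pi$.*

The bound (2) discards $2R+S'$, which vanishes when $\Omega=\Delta$. We will see that $S'$ can be replaced by $S$ after summing over a surface. The quantity $2R+S$ has a positive lower bound, attained by the ellipse.

## 2. Mixed areas and duality

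Work in an affine chart in which $\Omega$ is bounded. For $z\in\Omega$ let $K_z=K_z^\Omega=(\Omega-z)^\circ$. Its support function is
$$h_z(v)=1/\sup\{r:z+rv\in\Omega\}.$$
The Hilbert norm is $\|v\|=\frac12(h_z(v)+h_z(-v))$, so its dual unit ball is $\frac12(K_z-K_z)$.

Let $V$ be the mixed area, defined by $|K+L|=|K|+2V(K,L)+|L|$. It is symmetric, continuous and monotone under inclusion. Put
$$W(X)=\int_X|K_z|\,dz,\qquad M(X)=\int_XV(K_z,-K_z)\,dz .$$

**Lemma 1.** *We have $\operatorname{area}_{HT}=(M+W)/2\pi$ and $M/4\le\operatorname{area}_p\le\frac\pi3\operatorname{area}_{HT}$.*

*Proof.* The identity follows by expanding $|\frac12(K_z-K_z)|$.

If $\|v\|=\|w\|=1$ and $v,w$ are independent, then $K_z$ lies in the parallelogram
$$P=\{\eta:\ -h_z(-v)\le\eta(v)\le h_z(v),\ \ -h_z(-w)\le\eta(w)\le h_z(w)\}.$$
Thus $V(K_z,-K_z)\le V(P,-P)=|P|=4/|\det(v,w)|$. This gives the first inequality.

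The second is classical, and we recall a proof. Let $D$ be the dual unit ball and $\rho$ the p-area density. Then $\|v\|\|w\|\ge\rho|\det(v,w)|$ for all $v,w$. Hence $\|\eta^\perp\|\ge\rho\|\eta\|^*$ for every covector $\eta$, where $\perp$ is rotation by $\pi/2$. By Gołąb's theorem, the unit circle of a normed plane has length at least $6$ in its own norm. Therefore $2|D|=\oint_{\partial D}\|d\eta^\perp\|\ge6\rho$. ∎

We next recall the projective invariance and duality of $W$, which is $\pi$ times the Funk area. These are due to Faifman [F], and Tamburelli [Ta] uses them to bound volumes of simplices from above.

Suppose $0\in\Omega$. The map $\eta\mapsto\eta/(1-\eta(z))$ sends $\Omega^\circ$ onto $K_z$ with Jacobian $(1-\eta(z))^{-3}$. Thus
$$W(X)=m(X\times\Omega^*),\qquad dm=\frac{dz\,d\xi}{|\xi(z)|^3}.$$
Here $dz$ and $d\xi$ are the standard area elements in homogeneous coordinates, each homogeneous of degree $3$. The measure $m$ on $\mathbb{RP}^2\times\mathbb{RP}^{2*}$ is $\mathrm{PGL}_3(\mathbb R)$-invariant. So $W$ is projectively invariant, and by Lemma 1 so is $M$.

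Use coordinates in the basis $(p_i)$. Since
$$\int_0^\infty\!\!\int_0^\infty\frac{dz_2\,dz_3}{(1+\xi_2z_2+\xi_3z_3)^3}=\frac1{2\xi_2\xi_3},$$
we get $m(T\times\Omega^*)=\frac12\omega_{\Delta'}(\Omega^*)$. Together with the dual statement, this gives
$$W(T)=m(T\times\Omega^*)=\frac{B+S'}2,\qquad m(\Omega\times T')=\frac{B+S}2. \tag{7}$$

## 3. Proof of Theorem C

By Lemma 1 and (7), it suffices to prove the following.

**Proposition 2.** $M(T)=B+R$.

*Proof.* Choose a chart in which $\Delta$ is bounded. For convex domains $\Omega,P$ between $T$ and $\Delta$, set
$$I(\Omega,P)=\int_TV(K^\Omega_z,-K_z^P)\,dz=I(P,\Omega)\in[0,\infty].$$
We claim that
$$I(\Omega,P)=I(\Delta,P)+\tfrac12\,\omega_T(\Delta\setminus\Omega). \tag{8}$$
Applying (8) twice gives $M(T)=I(\Omega,\Omega)=I(\Delta,\Delta)+R$. A triangle $K$ has $V(K,-K)=2|K|$, so (7) for the domain $\Delta$ gives $I(\Delta,\Delta)=B$.

It remains to prove (8). By approximation from outside and monotone convergence, we may assume that $P$ is a polygon.

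*Step 1: an integral over $\Delta\setminus\Omega$.* Let $y$ be a vertex of $P$, and let $f_1,f_2$ be affine functions defining the two sides at $y$. Let $\nu_y$ be the density of $|d\log f_1\wedge d\log f_2|$.

The edge of $K^P_z$ dual to $y$ joins $-df_1/f_1(z)$ to $-df_2/f_2(z)$. It lies on the line $\eta(y-z)=1$, and it spans with the origin a triangle of area $\nu_y(z)/2$. Its outer normal, scaled by its length, is therefore $\nu_y(z)(y-z)$. The formula for the mixed area with a polygon gives
$$V(K_z^\Omega,-K_z^P)=\frac12\sum_y\nu_y(z)\,h^\Omega_z(z-y).$$

In polar coordinates $(\rho,\phi)$ about $y$ we have $\nu_y=w(\phi)/\rho^2$ for some function $w$. Suppose a ray from $y$ meets $T$ in $\rho_1<\rho<\rho_2$, and leaves $\Omega$ and $\Delta$ at $\rho_\Omega$ and $\rho_\Delta$. On this ray
$$h_z^\Omega(z-y)=\frac{\rho}{\rho_\Omega-\rho}=h_z^\Delta(z-y)+\rho\int_{\rho_\Omega}^{\rho_\Delta}\frac{dr}{(r-\rho)^2}.$$
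Integrating the last term over $T$ against $\nu_y(z)\,dz$ gives
$$\int\!\!\int_{\rho_\Omega}^{\rho_\Delta}\Big(\frac1{r-\rho_2}-\frac1{r-\rho_1}\Big)w(\phi)\,dr\,d\phi .$$
Regard $(r,\phi)$ as a point $x$. We obtain $I(\Omega,P)=I(\Delta,P)+\frac12\int_{\Delta\setminus\Omega}\kappa(x)\,dx$, where
$$\kappa(x)=\sum_y\nu_y(x)\,|x-y|\Big(\frac1{d_-}-\frac1{d_+}\Big).$$
The sum is over the vertices $y$ for which $[x,y]$ meets $T$. The numbers $d_-<d_+$ are the distances from $x$ to the ends of $[x,y]\cap T$.

*Step 2: $\kappa$ is the density of $\omega_T$.* Let $x\in\Delta\setminus\overline T$, say beyond the side $p_2p_3$, and take $x$ as origin. The side of $T$ opposite $p_i$ lies on a line $\alpha_i=1$, with $\alpha_i$ linear. For $y$ as above,
$$|y|\Big(\frac1{d_-}-\frac1{d_+}\Big)=\alpha_1(y)-\max(\alpha_2(y),\alpha_3(y)).$$

The ray from $x$ through $p_i$ leaves $\overline\Delta$, and hence $\overline P$, at $p_i$. So the rays that meet $\overline T$ leave $\overline P$ along a polygonal path
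$$y_0=p_2,\ \dots,\ y_k=p_1,\ \dots,\ y_N=p_3,$$
where we insert $p_1$ as a vertex if necessary. The sum defining $\kappa$ runs over $y_1,\dots,y_{N-1}$.

Let the edge $y_{j-1}y_j$ lie on the line $\beta_j=1$, and orient the plane so that the path runs counterclockwise about $x$. Then $\nu_{y_j}(x)=\det(\beta_j,\beta_{j+1})$. Since $\beta_j(y_j)=\beta_{j+1}(y_j)=1$, every covector $\alpha$ satisfies
$$\nu_{y_j}(x)\,\alpha(y_j)=\det(\alpha,\beta_{j+1}-\beta_j).$$
The maximum above is $\alpha_3(y_j)$ for $j\le k$ and $\alpha_2(y_j)$ for $j\ge k$. The sum therefore telescopes:
$$\begin{aligned}\kappa(x)&=\det(\alpha_1-\alpha_3,\beta_k-\beta_1)+\det(\alpha_1-\alpha_2,\beta_N-\beta_k)\\&=-\det(\alpha_1-\alpha_3,\beta_1)+\det(\alpha_2-\alpha_3,\beta_k)+\det(\alpha_1-\alpha_2,\beta_N).\end{aligned}$$

The covectors $\alpha_1-\alpha_3$ and $\beta_1-\alpha_3$ both vanish at $p_2$, so they are proportional. We may thus replace $\beta_1$ by $\alpha_3$. In the same way, using $p_1$ and $p_3$, we may replace $\beta_k$ by $\alpha_3$ and $\beta_N$ by $\alpha_2$. Hence
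$$\kappa(x)=\det(\alpha_1-\alpha_2,\alpha_2-\alpha_3).$$
As $\kappa\ge0$ and the sides of $T$ are defined by the functions $1-\alpha_i$, this is the density of $\omega_T$ at the origin. This proves (8). ∎

## 4. Inequalities for one triangle

Call the three components of $\Delta\setminus\overline T$ *ears*. Cyclic relabelling preserves $t$, so it suffices to study the ear opposite $p_1$.

Rescale the $p_i$ and $\ell_i$ so that $\ell_1(p_2)=t$ and all other $\ell_i(p_j)$ with $i\ne j$ equal $1$. The ear is parametrized by
$$x(a,b)=-p_1+e^bp_2+e^ap_3,\qquad (a,b)\in Q=(0,\infty)^2.$$
At this point $(\ell_1,\ell_2,\ell_3)=(e^a+te^b,\ e^a-1,\ e^b-1)$. Since $\det(\ell_i(p_j))=1+t$,
$$\omega_T=da\,db,\qquad \omega_\Delta=J\,da\,db,\qquad J=\frac{(1+t)e^{a+b}}{(e^a-1)(e^b-1)(e^a+te^b)}.$$

Let $U=\{(a,b)\in Q:x(a,b)\in\mathcal C\}$ and $A=Q\setminus U$. Adding positive multiples of $p_2$ and $p_3$ preserves $\mathcal C$, so $U$ is stable under increasing $a$ or $b$.

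The ear contributes $|A|$ to $R$ and $\int_UJ$ to $S$. Hence, for $\lambda>0$,
$$\lambda R+S\ge3G_\lambda(\tau),\qquad\text{where } G_\lambda(\tau)=\int_Q\min(\lambda,J)\,da\,db. \tag{9}$$
Exchanging $a$ and $b$ shows that $G_\lambda$ is even.

**Lemma 3.** *We have*
$$G_1(\tau)\ge2|\tau|\log2,\qquad G_2(\tau)\ge\frac{5\pi^2}6+\frac{2\log3}3\log\cosh\frac\tau2 .$$

*Proof.* Assume $\tau\ge0$. From $J\ge(1+e^a/t)^{-1}(e^b-1)^{-1}$ we get
$$G_1\ge\int_0^\infty\frac{da}{1+e^a/t}\int_0^\infty\min\Big(1,\frac1{e^b-1}\Big)db=\log(1+t)\cdot2\log2 .$$
This proves the first inequality.

Next let $t=1$, $X=e^{-a}$, $Y=e^{-b}$. Then $J=2XY/\big((1-X)(1-Y)(X+Y)\big)$, and
$$(1-X)(1-Y)(X+Y)-XY=(1-X-Y)(X+Y-XY).$$
So $J-2$ has the sign of $X+Y-1$. The region $X+Y>1$ has $(a,b)$-area $-\int_0^\infty\log(1-e^{-a})\,da=\pi^2/6$. The integral of $J$ over its complement is
$$\iint_{X+Y<1}\frac{2\,dX\,dY}{(1-X)(1-Y)(X+Y)}=\int_0^1\frac{-4\log X}{1-X^2}\,dX=\frac{\pi^2}2 .$$
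Thus $G_2(0)=5\pi^2/6$.

For general $t$, put
$$\theta=\tanh\frac\tau2,\qquad u=\tanh\frac{a-b}2,\qquad w=\frac{\cosh\frac{a+b}2}{\cosh\frac{a-b}2}.$$
Then $Q$ becomes $\{|u|<1,\ w>1\}$, and
$$J=\frac{1-u^2}{2(w-1)(1-\theta u)},\qquad da\,db=\frac{2\,du\,dw}{(1-u^2)\sqrt{w^2-1+u^2}}.$$
Pairing $u$ with $-u$ and setting $z_\pm=(1-u^2)/(1\mp\theta u)$, we get
$$G_2=\int_0^1\frac{2\big(\varphi_u(z_+)+\varphi_u(z_-)\big)}{1-u^2}\,du,\qquad \varphi_u(z)=\int_1^\infty\frac{\min\big(2,\frac z{2(w-1)}\big)}{\sqrt{w^2-1+u^2}}\,dw. \tag{10}$$
Let $\psi_u(z)=z\varphi_u'(z)$. The substitution $w=1+zv$ gives
$$\psi_u(z)=\frac z2\int_{1+z/4}^\infty\frac{dw}{(w-1)\sqrt{w^2-1+u^2}}=\frac12\int_{1/4}^\infty\frac{dv}{v\sqrt{v^2+2v/z+u^2/z^2}} .$$
The second expression shows that $\psi_u$ is increasing. The first shows that $\psi_u(z)\ge\frac z2\log(1+4/z)\ge\frac z2\log3$ for $z\le2$.

Now $\partial_\theta z_\pm=\pm uz_\pm^2/(1-u^2)$, and
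$$z_+-z_-=\frac{2\theta u(1-u^2)}{1-\theta^2u^2},\qquad \frac{1-u^2}{1-\theta^2u^2}\le z_+\le2 .$$
So the $\theta$-derivative of the integrand of $G_2$ in (10) is
$$\frac{2u\,\big(z_+\psi_u(z_+)-z_-\psi_u(z_-)\big)}{(1-u^2)^2}\ \ge\ \frac{2u\,(z_+-z_-)\,\psi_u(z_+)}{(1-u^2)^2}\ \ge\ 2\log3\,\frac{\theta u^2}{(1-\theta^2u^2)^2}.$$
Finally,
$$\int_0^1\frac{\theta u^2\,du}{(1-\theta^2u^2)^2}=\sum_{j\ge0}\frac{j+1}{2j+3}\,\theta^{2j+1}\ge\frac13\,\frac{\theta}{1-\theta^2}.$$
Integrate in $\theta$, using Tonelli's theorem and $-\frac12\log(1-\theta^2)=\log\cosh(\tau/2)$. ∎

The next lemma is a reverse Brunn–Minkowski inequality, like the one known for coconvex bodies [KT]. We prove it directly, since $U$ need not be convex.

**Lemma 4.** *For every $\lambda>0$ we have $S'\le(1+\lambda)R+\dfrac{\pi^2}{2\lambda}$.*

*Proof.* Parametrize $\xi\in\Delta'$ by $\xi(p_1)=1$, $\xi(p_2)=e^{-b'}$, $\xi(p_3)=e^{-a'}$. Then $\omega_{\Delta'}=da'\,db'$ and
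$$\xi(x(a,b))=e^{a-a'}+e^{b-b'}-1 .$$
The set $\Delta'\setminus T'$ is the union of three pieces, on each of which $\xi\le0$ at one vertex of $\Delta$. The piece for the vertex $x(0,0)$ is
$$N=\{e^{-a'}+e^{-b'}\le1\}\subset Q,\qquad |Q\setminus N|=\zeta:=\pi^2/6 .$$
If $(a',b')\in U+N$, then $\xi\le0$ at some point of $\mathcal C$, so $\xi\notin\Omega^*$. Also $U+N\subset N$. This piece therefore contributes at most $|Q\setminus(U+N)|-\zeta$ to $S'$.

For a set $E\subset Q$ that is stable under increasing the coordinates, put
$$f_E(r)=\inf\{\min(a,b):(a,b)\in E,\ a-b=r\}.$$
Then $|Q\setminus E|=\int_{\mathbb R}f_E$. The function $\min(a,b)$ is additive on each side of the diagonal, so
$$f_{U+N}((1+\lambda)r)\le f_U(r)+f_N(\lambda r).$$
Integrating gives $|Q\setminus(U+N)|\le(1+\lambda)(|A|+\zeta/\lambda)$. The contribution is thus at most $(1+\lambda)|A|+\zeta/\lambda$. Sum over the three ears. ∎

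## 5. The lower bounds

Lift the triangles of $F$ to $T_1,\dots,T_n\subset\Omega$. Let $\mathbf B,\mathbf R,\mathbf S,\mathbf S'$ be the sums of the corresponding quantities, so that $\mathbf B=(n\pi^2+\|\tau\|^2)/2$.

The triangles $\gamma T_i$, for $\gamma\in\Gamma$, are disjoint and cover $\Omega$ up to a null set. Theorem C, Lemma 1 and Proposition 2 give
$$\operatorname{area}_{HT}(F)=\frac{3\mathbf B+2\mathbf R+\mathbf S'}{4\pi},\qquad \operatorname{area}_p(F)\ge\frac{\mathbf B+\mathbf R}4. \tag{11}$$

Sending a boundary point to its tangent line is an equivariant homeomorphism $\partial\Omega\to\partial\Omega^*$. Disjointness of ideal triangles depends only on the cyclic order of their vertices. So the dual triangles $\gamma T_i'$ are also disjoint. By invariance of $m$,
$$\sum_im(\Omega\times T_i')=\sum_{i,j,\gamma}m(\gamma T_j\times T_i')=\sum_{i,j,\gamma}m(T_j\times\gamma^{-1}T_i')\le\sum_jm(T_j\times\Omega^*).$$
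By (7), this says
$$\mathbf S\le\mathbf S'. \tag{12}$$

**Proof of Theorem A.** By (12), (9) and Lemma 3,
$$2\mathbf R+\mathbf S'\ \ge\ 2\mathbf R+\mathbf S\ \ge\ \frac{5\pi^2}2n+2\log3\cdot\Lambda(\tau)\ \ge\ \frac{5\pi^2}2n+2\Lambda(\tau). \tag{13}$$
Substituting in (11) gives (4).

Lemma 4 with $\lambda=1$ gives $\mathbf S'\le2\mathbf R+n\pi^2/2$. With (13), this yields
$$\mathbf R\ge \frac{n\pi^2}2+\frac{\Lambda(\tau)}2 .$$
Substituting in (11) gives (3).

Suppose equality holds in (4). Then equality holds throughout (13). Since $\log3>1$, all $\tau_i$ vanish. Equality in (9) then forces $U=\{e^{-a}+e^{-b}<1\}$ in every ear, up to a null set. In the normalized basis $(p_i)$ of $T_1$, this condition reads $x_1x_2+x_2x_3+x_3x_1>0$ in all three ears. So $\Omega$ is an ellipse. Conversely, a hyperbolic surface has $\tau=0$ and area $4\pi(g-1)$. ∎

**Proof of (5).** The first inequality is in Lemma 1. Summing Lemma 4 over the triangles and optimizing $\lambda$ gives
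$$\mathbf S'\le\mathbf R+\pi\sqrt{2n\mathbf R}. \tag{14}$$
Put $L=\|\tau\|_1\log8$. By (12), (9) and Lemma 3, $\mathbf R+\mathbf S'\ge2L$. Hence
$$\mathbf R\ge L-\frac\pi2\sqrt{2nL}.$$
Indeed, this is trivial if $\mathbf R\ge L$, and follows from (14) otherwise. Now (11) gives
$$\operatorname{area}_p(F)\ge\frac18\big(\|\tau\|^2+2L+n\pi^2\big)-\frac\pi8\sqrt{2nL}.$$
Since $\pi>\log8$ and $\frac\pi8\sqrt{2\log8}<1$, this implies (5). ∎

### Double ratios

Fix a side of a triangle, with ear coordinates as in §4. Let $x(a_0,b_0)$ be the third vertex of the adjacent triangle. In the convention of [FM], the flags at $p_2,p_1,p_3,x(a_0,b_0)$ have double ratios
$$D_1=e^{b_0}-1,\qquad D_2=1/(e^{a_0}-1).$$
So the following is an explicit function of $t,D_1,D_2$:
$$\delta=\int_0^{a_0}\!\!\int_0^{b_0}(2-J)_+\,db\,da+\int_{a_0}^\infty\!\!\int_{b_0}^\infty(J-2)_+\,db\,da .$$
It is positive unless $J(a_0,b_0)=2$, and it is at least $2a_0b_0-G_2(\tau)$.

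**Proposition 5.** *One may add $\frac1{16}\sum\delta$ to the right side of (3), and $\frac1{4\pi}\sum\delta$ to the right side of (4). The sums run over the $3n$ sides of the triangles.*

*Proof.* Since $x(a_0,b_0)\in\partial\mathcal C$, we have $(0,a_0)\times(0,b_0)\subset A$ and $(a_0,\infty)\times(b_0,\infty)\subset U$. Thus $2|A|+\int_UJ\ge G_2(\tau)+\delta$. This adds $\sum\delta$ to the right side of (13), and the rest of the proof is unchanged. ∎

**Remark.** For a cusped surface of finite area, $\Omega$ is again strictly convex with $C^1$ boundary [M]. The proofs in this section therefore apply to its ideal triangulations with vertices at the cusps. One takes $n=2|\chi(F)|$ and replaces $g-1$ by $|\chi(F)|/2$.

## 6. Sharpness: proof of (6)

Fix $s\ge3$. In this section $O(1)$ denotes a quantity bounded by an absolute constant. We construct a triangulated surface of genus $2$ such that
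$$\big||\tau_i|-s\big|\le1\ \text{ for all } i,\qquad |A|\le s\log2+O(1)\ \text{ for every ear}. \tag{15}$$
Finite covers then satisfy (15) in every genus, and so $\mathbf R\le L+O(n)$. By (11) and (14),
$$\frac\pi3\operatorname{area}_{HT}(F)\le\frac{\mathbf B+\mathbf R}4+\frac\pi{12}\sqrt{2n\mathbf R},$$
which gives (6).

**The surfaces.** Let $\mu=e^{s/3}$, $\varepsilon\ge0$ and $c=\cosh\varepsilon$. With $(e_i)$ the standard basis and indices mod $3$, put
$$v_i=2(e_i-c\mu e_{i+1}-c\mu^{-1}e_{i-1}),\qquad r_i(x)=x-x_iv_i,$$
$$f_i(x)=(1-c^2)x_i+(c^2\mu^2+c\mu^{-1})x_{i+1}+(c^2\mu^{-2}+c\mu)x_{i-1}.$$
Then $r_i$ is a reflection and $f_i(v_{i\pm1})=0$.

For small $\varepsilon>0$, the set $H_\varepsilon=\{x_i\ge0,\ f_i\ge0\ \text{for all } i\}$ is a hexagon, namely the coordinate triangle with its corners cut off. Equip its three new sides with the reflections
$$\sigma_i(x)=x-2f_i(x)e_i/f_i(e_i).$$
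The Cartan matrix of the six reflections has zero entries for adjacent sides. For non-adjacent sides, the two entries are negative with product at least $4$. By Vinberg's theorem [V], the reflections generate a right-angled hexagon group. It acts properly on a convex domain $\Omega_\varepsilon$ with fundamental domain $H_\varepsilon$.

Map this group to $(\mathbb Z/2)^2$ by $r_i\mapsto(1,0)$ and $\sigma_i\mapsto(0,1)$. The kernel defines a closed surface of genus $2$. It consists of two pairs of pants, each made of two hexagons glued along their $r$-sides.

Spinning these seams around the boundary curves of the pants gives the standard ideal triangulation, with one triangle for each hexagon. Up to the reflection group, each triangle is one of the finitely many triangles $T_\varepsilon$ having one vertex at an end of each chord $\Omega_\varepsilon\cap\ker f_i$.

**The limit $\varepsilon=0$.** The flags $(e_i,f_i)$ now have triple ratio $t=e^s$. Rescale them to $(p_i,\ell_i)$ as in §4. For any triple normalized in this way, use the affine coordinates
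$$X=-p_1^*/\ell_2,\qquad Y=\ell_3/\ell_2,$$
where $p_1^*$ is the coefficient of $p_1$. Then $p_1=(-1,1)$, $p_3=(0,0)$, and $p_2$ is the vertical direction. The point $x(a,b)$ satisfies
$$X=1/(e^a-1),\qquad e^b=1+Y/X. \tag{16}$$

The line $\ell_1=0$ has slope $-k$, where $k=1+1/t$. For $\varepsilon=0$ we therefore have
$$r_1(X,Y)=(-X,Y),\qquad r_3(X,Y)=\big(-2-X,\ Y+2k(X+1)\big).$$
So $\gamma_0=r_1r_3$ is unipotent with a single Jordan block. It translates $X$ by $2$ and preserves $Y-kX^2/2$.

Let $\Omega_0$ be the projectivized convex hull of the orbit of the open positive octant under $\langle r_1,r_2,r_3\rangle$. It has three properties.

- It contains $x(a,b)$ for $a,b>\log2$, because $r_1p_1=x(\log2,\log2)$.
- It contains the region $Y>k(X^2+1)/2$, because $\gamma_0^jp_3=(2j,2kj^2)$ for $j\in\mathbb Z$.
- Each of its compact subsets lies in $\Omega_\varepsilon$ for small $\varepsilon$. This follows from convexity, since words in the $r_i$ depend continuously on $\varepsilon$ and each point of the open octant eventually lies in $H_\varepsilon$.

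**An inscribed ellipse.** For $\varepsilon>0$, the element $\gamma_\varepsilon=r_1r_3$ has eigenvalues $1,e^{\pm2\varepsilon}$. It fixes $e_2$, and its axis is $\Omega_\varepsilon\cap\ker f_2$. Its principal logarithm $Z_\varepsilon$ is continuous in $\varepsilon\ge0$ and satisfies $Z_\varepsilon^3=4\varepsilon^2Z_\varepsilon$.

Fix a point $z$ on the parabola $Y=k(X^2+2)/2$. This parabola is an orbit of the flow $\exp(yZ_0)$ and lies in $\Omega_0$. So for small $\varepsilon$ the arc $\{\exp(yZ_\varepsilon)z:0\le y\le1\}$ lies in $\Omega_\varepsilon$. By invariance, so do the whole orbit and its image under $\sigma_2$.

In an eigenbasis of $\gamma_\varepsilon$, the reflection $\sigma_2$ changes the sign of the $e_2$-coordinate. Hence these two arcs and the ends of the axis form a full conic. In the basis $(z,Z_\varepsilon z,Z_\varepsilon^2z)$ its equation is
$$w_1^2=2w_0w_2+4\varepsilon^2w_2^2 .$$
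Thus $\Omega_\varepsilon$ contains an ellipse $E_\varepsilon$, tangent to $\partial\Omega_\varepsilon$ at both ends of the axis. As $\varepsilon\to0$, its boundary converges to the conic $Y=k(X^2+2)/2$.

**The estimate.** The element $\gamma_0$ has a unique fixed point and a unique invariant line. So the flags at both ends of the axis of $\gamma_\varepsilon$ converge to $(p_2,\ell_2)$. The same holds at the other two vertices. Therefore the triangle invariant of $T_\varepsilon$ tends to $s$, and its coordinates $(X,Y)$ and $(a,b)$ converge to those of the limit triangle.

In the coordinates of $T_\varepsilon$, the ellipse $E_\varepsilon$ is the region above a parabola with vertical axis. The coefficients of this parabola tend to those of $k(X^2+2)/2$. Put $a_1=\log2+1/s<\log3$. For small $\varepsilon$, it follows that $\Omega_\varepsilon$ contains both
$$\{X\ge\tfrac12,\ Y>5kX^2\}\qquad\text{and}\qquad x(a_1,a_1).$$

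Every $(a,b)\in A$ therefore has $a\le a_1$ or $b\le a_1$. If $a\le a_1$, then $X\ge\frac12$, and (16) gives
$$e^b\le1+5kX\le7kX\le7k/a .$$
Exchanging the indices $2$ and $3$ exchanges $a$ with $b$ and $t$ with $1/t$. So if $b\le a_1$, then $e^a\le7(1+t)/b$. Since $k(1+t)\le4e^s$,
$$|A|\le\int_0^{a_1}\log\frac{49\,k(1+t)}{a^2}\,da\le a_1s+O(1)=s\log2+O(1).$$
The construction is invariant under cyclic permutation of the indices, so this bound holds for every ear. This proves (15) and completes the proof of Theorem B. ∎
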